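\documentclass[oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}
\title{Unramified Alternating Extensions of Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth projective curve of genus at least $2$ over a field of characteristic different from $2$ has, for infinitely many $n$, a geometrically connected \'etale Galois cover with group $A_n$ that is defined over the ground field.
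This answers a question of Entin for every global function field of odd characteristic.
It follows that every finite group is the automorphism group of an everywhere unramified extension of any such field of genus at least $2$.
The covers are Hurwitz schemes, and a lifting invariant forces the Galois group of the ground field to act on them by even permutations.
The case of characteristic $2$ remains open.
\end{abstract}

\section{Introduction}
Let $C$ be a curve of genus $g\geq 2$ over a field $k$.
Curves are always smooth, projective and geometrically connected.
For a finite \'etale cover $Y\to C$ of degree $n$, the images of $\pi_1(C)$ and $\pi_1(C_{\bar k})$ in $S_n$ are called its arithmetic and geometric monodromy groups.
Our main result is the following.

\begin{theorem}\label{thm:main}
If the characteristic of $k$ is not $2$, then for infinitely many $n$ there are a curve $\widetilde C$ over $k$ and a finite \'etale Galois morphism $\widetilde C\to C$ with group $A_n$.
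\end{theorem}

Both $\widetilde C$ and its covering transformations are defined over $k$, so no extension of constants is needed.
The assumption on $g$ is necessary, since in genus $0$ and $1$ the geometric fundamental group is abelian.

We deduce Theorem~\ref{thm:main} from a statement about families.
It involves an auxiliary simple group $T$ and an odd prime $e$, taken from a row of Table~\ref{table}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$T$ & $|T|$ & $e$ & $H_2(T,\Z)$ & $\operatorname{Out}(T)$\\
\hline
$\PSL_2(\F_5)$ & $2^2\cdot3\cdot5$ & $3$ & $\Z/2$ & $\Z/2$\\
$\PSL_2(\F_7)$ & $2^3\cdot3\cdot7$ & $3$ & $\Z/2$ & $\Z/2$\\
$\Sz(8)$ & $2^6\cdot5\cdot7\cdot13$ & $5$ & $(\Z/2)^2$ & $\Z/3$\\
\hline
\end{tabular}
\caption{The auxiliary groups; see \cite{ATLAS}.}\label{table}
\end{table}

\begin{theorem}\label{thm:family}
Fix $g\geq2$ and a row of Table~\ref{table}.
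There are infinitely many $n$ with the following property.
Every family $\mathcal C\to B$ of curves of genus $g$, over a noetherian scheme on which $|T|$ is invertible, has a finite \'etale cover $Y\to\mathcal C$ of degree $n$ whose arithmetic and geometric monodromy groups on every fiber are both $A_n$.
\end{theorem}

No odd prime divides the orders of all three groups, which is why the table suffices.

The case of a finite ground field is the one that has been asked about.
Entin \cite[\S1.1]{Entin} asked whether every global function field of genus at least $2$ has everywhere unramified $A_n$-extensions for infinitely many $n$.
He showed that a positive answer would realize every finite group as the automorphism group of an unramified extension.
We obtain both statements in odd characteristic.

\begin{corollary}\label{cor:entin}
Let $F$ be a global function field of odd characteristic and genus at least $2$.
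\begin{enumerate}
\item For infinitely many $n$, the field $F$ has an everywhere unramified Galois extension with group $A_n$ and with the same field of constants.
\item For every finite group $G$ there is a finite everywhere unramified extension $E/F$, with the same field of constants, such that $\Aut(E/F)\cong G$.
\end{enumerate}
\end{corollary}

We do not answer Entin's question in characteristic $2$.
Our construction needs a nonabelian simple group of order prime to the characteristic, and there is no such group in that case.

These results belong to the study of the minimal ramification problem over function fields.
Over an algebraically closed field, unramified alternating covers are supplied by Riemann's existence theorem in characteristic $0$ and by Stevenson \cite[Corollary 3.5]{Stevenson} in characteristic $p$.
Neither result controls the field of definition.
Over $\F_q(t)$ some place must ramify, and extensions with few ramified places were constructed by Bary-Soroker, Entin and Fehm \cite{BEF}, by Entin and Pirani \cite{EP}, and by Ellenberg and Shusterman \cite{ES}.
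In higher genus, Entin \cite{Entin} obtained alternating extensions ramified at one place by pulling back covers of the affine line.
We know of no earlier result that removes this last place.

Alternating groups are known to arise as monodromy groups of Hurwitz spaces.
Dunfield and Thurston \cite{DT} proved this over the moduli space of curves of large genus, and Roberts and Venkatesh \cite{RV} over the configuration space of many points on the line.
In those theorems the dimension of the base grows, whereas our base is one given curve.

\subsection{Proof Overview}
Following Kodaira and Parshin \cite{Parshin}, we attach to each point of $C$ an auxiliary curve $D$ with a divisor $\Sigma$ that moves with the point.
The $T$-covers of $D$ branched along $\Sigma$ form a finite set, and these sets are the fibers of an \'etale cover $Y\to C$.
The construction is canonical, so $Y$ is defined over $k$.

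The geometric monodromy is studied in Section~\ref{sec:top}.
We take $D$ to be an unramified cover of $C$ of very large genus.
A subgroup of finite index in $\pi_1(C)$ then acts through a \emph{normal} subgroup of a much larger group of mapping classes.
The larger group is $6$-transitive, so it suffices to show that the normal subgroup acts nontrivially.

This leaves open whether the arithmetic monodromy group is $A_n$ or $S_n$, and we decide it in Section~\ref{sec:arith}.
We use only those $T$-covers that do not lift to the universal central extension of $T$.
No such cover is invariant under a free involution of $D$.
After moving $\Sigma$ into a symmetric position, we therefore find an elementary abelian $2$-group that acts freely on the fiber and is normalized by the Galois group.
This forces the Galois group to act evenly.
Section~\ref{sec:proof} assembles the proof and passes to positive characteristic.

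\subsection{Credits and tools}
Proposition~\ref{prop:stable} is a version with boundary of a theorem of Livingston \cite{Livingston} and Dunfield and Thurston \cite{DT}, and our proof follows theirs.
More general versions appear in \cite{CLP,Samperton}.
Deducing multiple transitivity from a power of $T$ is also an idea from \cite{DT}.
Funar and Lochak \cite{FL} restricted to the point-pushing subgroup to obtain simple quotients of Lie type of surface groups, and Chen, Lubotzky and Tiep \cite{CLT} used a similar restriction for the free group of rank $2$.
The lifting invariant is that of Serre \cite{Serre} and of Fried and V\"olklein \cite{FV}.
We use the classification of finite simple groups through the fact that a $6$-transitive finite permutation group is alternating or symmetric \cite[\S7.3]{DM}.

\section{Topological Analysis}\label{sec:top}
Later sections need only Definition~\ref{def:X}, Lemma~\ref{lem:free} and Proposition~\ref{prop:push}.
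Surfaces are connected and oriented, homeomorphisms preserve orientation, and homology has integer coefficients.

\subsection{Stabilization}
Let $P_h$ be a compact surface of genus $h$ with one boundary circle, on which we place the base point.
Its fundamental group $F_h$ is free on standard generators $a_1,b_1,\dots,a_h,b_h$, and the boundary loop is $\partial=\prod_i[a_i,b_i]$, where $[a,b]=aba^{-1}b^{-1}$.
The mapping class group $\Gamma_h$ of $P_h$ is the group of automorphisms of $F_h$ that fix $\partial$ \cite[\S5.7]{ZVC}.

Let $W$ be a finite group.
We regard a homomorphism $x\colon F_h\to W$ as the list of its \emph{handles} $(x(a_i),x(b_i))$, and write $x\cdot y$ for concatenation.
We write $x\sim y$ if $y=x\circ\alpha$ for some $\alpha\in\Gamma_h$.
This relation is compatible with concatenation.

\begin{lemma}\label{lem:moves}
\leavevmode
\begin{enumerate}
\item We have $x\cdot y\sim(uyu^{-1})\cdot x$, where $u=x(\partial)$.
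\item If $x$ is surjective and $w\in W$, then $x\cdot(w,1)\sim x\cdot(1,1)$.
\item If $x\colon F_h\to W$ is surjective and $h>|W|^3$, then $x\sim x'\cdot(1,1)$ with $x'$ surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
The substitution in (1) is an automorphism of the free group that fixes $\partial$.

For (2), view the surface as $P_h$ with a tube attached, the meridian of the tube mapping to $1$.
Slide one foot of the tube around a loop $\gamma$ of $P_h$.
Since the meridian maps to $1$, this leaves $x$ unchanged, and it multiplies $w$ by $x(\gamma)^{\pm1}$.
As $x$ is surjective, we can make the result equal to $1$.

For (3), put $t=|W|$.
Some handle $(a,b)$ occurs at least $t+1$ times.
Use (1) to move the last $t$ copies to the right end.
The handles that they pass are conjugated by powers of $[a,b]$, and the first copy is untouched.
Hence the first $h-t$ handles of the new list still generate $W$.
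In the genus $t$ surface carrying the last $t$ handles, the word $a_1a_2\cdots a_t$ is represented by a nonseparating simple closed curve, and it maps to $a^t=1$.
Some homeomorphism takes the curve $b_t$ to this curve.
So the block of the last $t$ handles is equivalent to one that ends in a handle $(w,1)$, and (2) applies.
\end{proof}

If $x,y\colon F_h\to W$ agree on $\partial$, they glue to a map from the closed surface $P_h\cup-P_h$ to the classifying space $BW$.
Let $\xi(x,y)\in H_2(W)$ be its class.

\begin{proposition}\label{prop:stable}
Let $h$ be sufficiently large in terms of $W$.
If $x,y\colon F_h\to W$ are surjective, $x(\partial)=y(\partial)$ and $\xi(x,y)=0$, then $x\sim y$.
\end{proposition}
\begin{proof}
Appending $(1,1)$ defines a map from classes of surjections in genus $h-1$ to classes of surjections in genus $h$.
These sets are finite, and the map is onto for $h>|W|^3$ by Lemma~\ref{lem:moves}(3).
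Hence it is bijective for all large $h$.
It therefore suffices to prove that $x$ and $y$ become equivalent after we append some number of handles $(1,1)$.

Oriented bordism agrees with homology in degree $2$.
So $P_h\cup-P_h$ bounds a connected compact oriented $3$-manifold over $BW$, which we view as a cobordism from $P_h$ to $P_h$ relative to the boundary circle.
Choose a handle decomposition consisting of $1$-handles followed by $2$-handles.
The middle surface is obtained from either end by attaching tubes whose meridians bound discs in the $3$-manifold.
Thus its homomorphism to $W$ is equivalent both to some $x\cdot(w_1,1)\cdots(w_j,1)$ and to some $y\cdot(w'_1,1)\cdots(w'_j,1)$.
Now apply Lemma~\ref{lem:moves}(2).
\end{proof}

\subsection{The lifting invariant}
From now on $(T,e)$ is a fixed pair from Table~\ref{table}.
Let $\widetilde T$ be the universal central extension of $T$.
Its kernel $M=H_2(T)$ is a nontrivial group of exponent $2$, which we write additively.
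We use three properties of $T$.
\begin{enumerate}
\item[(T1)] The elements of order $e$ form a single conjugacy class.
\item[(T2)] The group $\Aut(T)$ is transitive on $M\smallsetminus\{0\}$.
\item[(T3)] Every group $G$ containing $T$ with index $2$ has a central extension by $M$ that restricts to $\widetilde T$.
\end{enumerate}
For (T1) and (T2) see \cite{ATLAS}.
Property (T3) is clear for $G=T\times\Z/2$.
The only other possibility is $G=\PGL_2(\F_\ell)$ with $\ell\in\{5,7\}$, and then we take the preimage of $G$ in $\SL_2(\bar\F_\ell)$.

Let $\widetilde G\to G$ be a central extension of a finite group by $M$.
Let $P$ be a compact surface whose fundamental group has the standard relation $\prod_i[a_i,b_i]\prod_jz_j=1$, the $z_j$ being boundary loops.
Suppose that $\rho\colon\pi_1(P)\to G$ sends every $z_j$ to an element of odd order.
That element has a unique lift $\tilde z_j\in\widetilde G$ of odd order.
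With arbitrary lifts $\tilde a_i,\tilde b_i$ of $\rho(a_i),\rho(b_i)$, put
\[
\lambda(\rho)=\prod_i[\tilde a_i,\tilde b_i]\prod_j\tilde z_j\in M .
\]
This is the obstruction, in $H^2(P,\partial P;M)=M$, to extending over $P$ the lift of odd order on $\partial P$.
In particular, it does not depend on the generators, it is additive under gluing along boundary circles, and it is multiplied by $d$ under pullback to a connected $d$-sheeted cover of $P$.
If $P$ is closed and $\widetilde G=\widetilde T$, it is the class of $\rho$ in $H_2(T)$.
We use the same definition for punctured surfaces.

\begin{definition}\label{def:X}
For a closed surface $D$ and a finite subset $\Sigma$, let $X(D,\Sigma)$ be the set of kernels of the surjections $\rho\colon\pi_1(D\smallsetminus\Sigma)\to T$ that send the loop around each point of $\Sigma$ to an element of order $e$ and satisfy $\lambda(\rho)\neq0$.
\end{definition}

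Automorphisms of $T$ lift to $\widetilde T$, so these conditions depend only on the kernel.
The mapping class group of $(D,\Sigma)$ acts on $X(D,\Sigma)$.

\begin{lemma}\label{lem:free}
An involution $v$ of $D$ that preserves $\Sigma$ and has no fixed point on $D$ has no fixed point on $X(D,\Sigma)$.
\end{lemma}
\begin{proof}
Suppose that $v$ fixes $\ker\rho$, and let $P=(D\smallsetminus\Sigma)/\langle v\rangle$.
Then $\ker\rho$ is normal in $\pi_1(P)$, so $\rho$ extends to a surjection $\rho'\colon\pi_1(P)\to G$, where $G$ contains $T$ with index $2$.
Since $v$ acts freely on $D$, the loops around the punctures of $P$ lift to $D\smallsetminus\Sigma$, and their images have order $e$.
Using the extension given by (T3), we get $\lambda(\rho)=2\lambda(\rho')=0$, a contradiction.
\end{proof}

\subsection{Pushing a fiber}
Let $A$ be a nontrivial finite abelian group, and let $D\to D'$ be an unramified $A$-cover of closed surfaces, with $D'$ of genus $h$.
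Fix $o\in D$, and put
\[
\Sigma=\{o+a: a\in A,\ a\neq0\},\qquad X=X(D,\Sigma).
\]
When $o$ travels around a loop in $D$, the points of $\Sigma$ move without colliding and return to their positions.
This gives an action of $\pi_1(D,o)$ on $X$.

\begin{proposition}\label{prop:push}
For fixed $A$ we have $|X|\to\infty$ as $h\to\infty$.
If $h$ is sufficiently large in terms of $A$, then the image of $\pi_1(D,o)$ in $\Sym(X)$ contains the alternating group.
\end{proposition}

We prove this after two lemmas.
Identify $P_h$ with the complement in $D'$ of an open disc around the image of $o$.
Let $\psi\colon F_h\to A$ define the cover, and let $\Delta=\ker\psi$.
Then $\Delta$ is the fundamental group of the preimage $P'\subset D$ of $P_h$, based on the circle around $o$.
Thus $X$ is a set of normal subgroups of $\Delta$, each containing $\partial$.

Let $\Gamma_\psi\leq\Gamma_h$ be the stabilizer of $\psi$.
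Each of its elements lifts to a homeomorphism of $P'$ that fixes every boundary circle.
So $\Gamma_\psi$ acts on $X$, by restricting automorphisms to $\Delta$.

Choose $s_a\in F_h$ with $\psi(s_a)=a$ and $s_0=1$.
Let $\rho_1,\dots,\rho_j\colon\Delta\to T$ represent distinct elements of $X$, and put $\rho=(\rho_1,\dots,\rho_j)$.
Let $N=(T^j)^A$ and $W_j=N\rtimes A$, with $A$ acting by translation.
The formula
\begin{equation}\label{eq:induced}
\varphi(\gamma)=\Bigl(\bigl(\rho(s_a^{-1}\gamma\,s_{a-\psi(\gamma)})\bigr)_{a\in A},\ \psi(\gamma)\Bigr)
\end{equation}
defines a homomorphism $\varphi\colon F_h\to W_j$.
Its coordinates on $\Delta$ are the maps $\rho_{i,a}(\gamma)=\rho_i(s_a^{-1}\gamma s_a)$, and $\rho_{i,0}=\rho_i$.
We have
\begin{equation}\label{eq:boundary}
\rho_{i,0}(\partial)=1,\qquad \rho_{i,a}(\partial)\text{ has order }e\text{ for }a\neq0 .
\end{equation}

The kernels of the $\rho_{i,a}$ are pairwise distinct.
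Indeed, $\rho_{i,a}$ kills $s_b\partial s_b^{-1}$ exactly when $b=a$, and for fixed $a$ the kernels are distinct by assumption.
By Hall's lemma \cite{Hall}, surjections onto a nonabelian simple group with distinct kernels are jointly surjective.
Hence $\varphi(\Delta)=N$, and $\varphi$ is surjective.

\begin{lemma}\label{lem:transitive}
If $j\leq|X|$ and $h$ is sufficiently large in terms of $A$ and $j$, then $\Gamma_\psi$ is $j$-transitive on $X$.
\end{lemma}
\begin{proof}
Take two $j$-tuples of distinct elements of $X$.
By (T2), we can represent them by maps $\rho_i$ and $\rho'_i$ with $\lambda(\rho_i)=\lambda(\rho'_i)$ for every $i$.
Let $\varphi$ and $\varphi'$ be the corresponding surjections onto $W_j$.
By \eqref{eq:boundary} and (T1), after conjugating $\varphi'$ by an element of $N$ we have $\varphi(\partial)=\varphi'(\partial)$.
This conjugation changes each $\rho'_i$ only by an inner automorphism.

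We claim that $\xi=\xi(\varphi,\varphi')$ vanishes.
Its image in $H_2(A)$ is $\xi(\psi,\psi)$, which is zero because the map defining it factors through $P_h$.
Since $N$ is perfect, the Lyndon--Hochschild--Serre spectral sequence shows that $\xi$ comes from a class
\[
\eta\in H_2(N)=\bigoplus_{a\in A}M^j .
\]
The group $A$ permutes the summands transitively, and conjugation acts trivially on $H_2(W_j)$.
So we may take $\eta$ in the summand $a=0$.
The transfer of $\xi$ to $H_2(N)$ is then $\sum_a a\cdot\eta$, whose component at $a=0$ is $\eta$.

The transfer is also the class of the covering surface $P'\cup-P'$.
Its component at $(i,0)$ is therefore the class obtained by gluing $\rho_i$ to $\rho'_i$, which is $\lambda(\rho_i)-\lambda(\rho'_i)=0$.
Thus $\eta=0$, proving the claim.

By Proposition~\ref{prop:stable}, $\varphi'=\varphi\circ\alpha$ for some $\alpha\in\Gamma_h$.
Projecting to $A$ shows that $\alpha\in\Gamma_\psi$.
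Restricting to $\Delta$ and taking the coordinates at $a=0$ gives $\rho'_i=\rho_i\circ\alpha$ for every $i$.
\end{proof}

Let $\Pi\leq\Gamma_h$ consist of the elements that induce on $\pi_1(D')$ conjugation by an element of the subgroup $\pi_1(D)$.
Then $\Pi$ is a normal subgroup of $\Gamma_\psi$.
By the Birman exact sequence and the Dehn--Nielsen--Baer theorem \cite[\S4.2 and \S8.1]{FM}, modulo the boundary twist $\Pi$ is the group of point pushes along the loops of $D'$ that lift to loops of $D$.
The boundary twist acts on $\Delta$ by conjugation by $\partial^{\pm1}$, so it acts trivially on $X$.
The isotopy that pushes a point of $D'$ lifts to an isotopy of $D$ that pushes the whole fiber.
Therefore $\Pi$ and $\pi_1(D,o)$ have the same image in $\Sym(X)$.

\begin{lemma}\label{lem:nontrivial}
If $X$ is nonempty and $h>|W_1|^3$, then $\Pi$ acts nontrivially on $X$.
\end{lemma}
\begin{proof}
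Take $\ker\rho\in X$, and let $\varphi\colon F_h\to W_1$ be given by \eqref{eq:induced}.
By Lemma~\ref{lem:moves}(3), we may choose the standard generators so that $\varphi(a_h)=\varphi(b_h)=1$.
Put
\[
u=\Bigl(\prod_{i<h}[a_i,b_i]\Bigr)a_h,\qquad\text{so that}\qquad \partial=ub_ha_h^{-1}b_h^{-1}.
\]
Let $\alpha$ be the automorphism of $F_h$ that sends $b_h$ to $ub_ha_h^{-1}=\partial b_h$ and fixes the other generators.
Then $\alpha(\partial)=u\partial u^{-1}$, and $\alpha$ induces the identity on $\pi_1(D')$.
Hence $\beta\colon\gamma\mapsto u^{-1}\alpha(\gamma)u$ lies in $\Gamma_h$ and induces conjugation by $u^{-1}$ on $\pi_1(D')$.
Since $\psi(u)=\psi(a_h)=0$, we have $\beta\in\Pi$.

If $\beta$ fixed $\ker\rho$, it would fix the normal core of $\ker\rho$ in $F_h$, which is $\ker\varphi$.
But $b_h\in\ker\varphi$, while $\varphi(\beta(b_h))$ is conjugate to $\varphi(\partial)$, which is nontrivial by \eqref{eq:boundary}.
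\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:push}]
Since $\widetilde T$ is perfect, there is a $c$ such that each of its elements is a product of $c$ commutators.
The genus of $D$ is at least $h$.
Send the loops around $\Sigma$ to elements of order $e$, send the first handle of $D$ to a generating pair of $T$, and choose all other handles except the last $c$ arbitrarily.
The last $c$ handles can then be chosen so that the surface relation holds and $\lambda\neq0$.
Therefore
\[
|X|\geq|T|^{2(h-c-1)}/|\Aut(T)|,
\]
which proves the first assertion.

For large $h$, Lemma~\ref{lem:transitive} shows that the image of $\Gamma_\psi$ is $6$-transitive, hence alternating or symmetric.
By Lemma~\ref{lem:nontrivial}, the image of $\Pi$ is a nontrivial normal subgroup of it, so it contains the alternating group.
\end{proof}

\section{Arithmetic Implications}\label{sec:arith}
Definition~\ref{def:X} makes sense for a curve $D$ over an algebraically closed field in which $|T|$ is invertible.
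We take the kernels of the surjections $\pi_1(D\smallsetminus\Sigma)\to T$ under which the inertia groups over $\Sigma$ have images of order $e$, and which do not lift to a homomorphism to $\widetilde T$ with the same property of inertia.

Now let $\mathcal D\to S$ be a family of curves over a noetherian scheme on which $|T|$ is invertible, and let $\Sigma\subset\mathcal D$ be a divisor that is finite \'etale over $S$.
For a finite group of order invertible on $S$, the isomorphism classes of its torsors on the geometric fibers of $\mathcal D\smallsetminus\Sigma$ form a finite locally constant sheaf on $S$, whose formation commutes with base change \cite[XIII, 2.9]{SGA1}.
Connectedness and the orders of inertia are locally constant as well; see also \cite{RW}.
Applying this to $T$ and $\widetilde T$, we find that the sets $X(\mathcal D_s,\Sigma_s)$ are the geometric fibers of a finite \'etale $S$-scheme.
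We call it the \emph{Hurwitz scheme} of $(\mathcal D,\Sigma)$.
Over $\C$ its monodromy is the topological one.

To control the sign of the Galois action, we need two facts about permutations.
The second is a case of the lemma of Zolotarev and Frobenius.

\begin{lemma}\label{lem:even}
\leavevmode
\begin{enumerate}
\item Let $(\Z/2)^s$ act freely on a finite set, with $s\geq3$.
Every permutation that normalizes this group is even.
\item If $f$ is even, every automorphism of the group $(\Z/e^f)^d$ is an even permutation of it.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the normalizer lies in $\AGL_s(\F_2)\wr S_t$, where $t$ is the number of orbits.
The group $\AGL_s(\F_2)$ is perfect, and exchanging two orbits is a product of $2^s$ transpositions.

For (2), suppose that an automorphism of an abelian group $A$ of odd order preserves a subgroup $A'$.
Translations are even permutations, and $|A'|$ and $|A/A'|$ are odd.
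So its sign on $A$ is the product of its signs on $A'$ and on $A/A'$.
For $A=(\Z/e^f)^d$, the $f$ quotients $e^iA/e^{i+1}A$ are equivariantly isomorphic.
The sign is therefore an $f$-th power.
\end{proof}

We write $G_K$ for the absolute Galois group of a field $K$.

\begin{proposition}\label{prop:sign}
Let $D$ be a curve of genus at least $3$ over a finitely generated field $K$ of characteristic $0$.
Suppose that a finite \'etale group scheme $V$ with $V(\bar K)\cong(\Z/2)^s$, $s\geq3$, acts freely on $D$.
Let $\Sigma\subset D$ be a reduced divisor whose degree $r>0$ is divisible by $2^s$.
If $G_K$ acts on $\Sigma(\bar K)$ by even permutations, then it acts on $X(D_{\bar K},\Sigma)$ by even permutations.
\end{proposition}

The divisor $\Sigma$ is not assumed to be stable under $V$.

\begin{proof}
Let $Z$ be the $K$-variety of reduced effective divisors of degree $r$ on $D$.
The universal divisor and its Hurwitz scheme are finite \'etale over $Z$.
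Let $\delta,\varepsilon\colon\pi_1(Z)\to\{\pm1\}$ be their respective sign characters.

Embed $\bar K$ in $\C$.
The topological fundamental group of $Z(\C)$ acts on $X(D_{\bar K},\Sigma)$ through the mapping class group of $(D(\C),\Sigma)$.
The subgroup of the latter that fixes each point of $\Sigma$ is perfect, since the genus is at least $3$ \cite[\S5.1]{FM}, and the quotient is $S_r$.
Hence $\varepsilon\delta^j$ is trivial on $\pi_1(Z_{\bar K})$ for some $j\in\{0,1\}$.
It is thus the pullback of a character $\chi$ of $G_K$.

Let $K'$ be the function field of the variety of reduced effective divisors of degree $r/2^s$ on $D/V$.
This variety is geometrically irreducible, so $G_{K'}\to G_K$ is surjective.
The preimage in $D$ of its generic divisor is a $V$-stable divisor $\Sigma'$, which defines a point of $Z(K')$.
The group $V(\overline{K'})$ acts freely on the geometric points of $\Sigma'$.
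By Lemma~\ref{lem:free}, applied after embedding $\overline{K'}$ in $\C$, it also acts freely on $X(D_{\overline{K'}},\Sigma')$.
Both actions are normalized by $G_{K'}$.
By Lemma~\ref{lem:even}(1), $\delta$ and $\varepsilon$ are both trivial on $G_{K'}$, and therefore $\chi=1$.

Thus $\varepsilon=\delta^j$ on all of $\pi_1(Z)$.
Evaluating at the point $\Sigma\in Z(K)$ gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Fix $g\geq2$, and put
\[
m_0=e^{2^{2g}},\qquad m=2^im_0\quad(i\geq1),\qquad r=m_0^{2g}-1 .
\]
Then $m_0$ is an even power of $e$, the integer $r$ is divisible by $2^{2g}$, and every prime factor of $m$ divides $|T|$.

Let $\mathcal C\to B$ be as in Theorem~\ref{thm:family}.
Let $J=\Pic^0_{\mathcal C/B}$, embed $\mathcal C$ in the $J$-torsor $\Pic^1_{\mathcal C/B}$, and define
\[
\mathcal D=\{(x,y)\in\mathcal C\times_BJ:\ x+my\in\mathcal C\},\qquad
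\Sigma=\mathcal C\times_B\bigl(J[m_0]\smallsetminus\{0\}\bigr)\subset\mathcal D .
\]
The fiber $\mathcal D_x$ over a geometric point $x$ is the pullback of $[m]\colon J\to J$ along the Abel--Jacobi embedding based at $x$.
It is a connected \'etale $J[m]$-cover of the corresponding fiber of $\mathcal C$.
So $\mathcal D\to\mathcal C$ is a family of curves of genus $1+m^{2g}(g-1)$, and $\Sigma$ is finite \'etale of degree $r$ over $\mathcal C$.

Let $Y\to\mathcal C$ be the Hurwitz scheme of $(\mathcal D,\Sigma)$.
Its formation commutes with base change on $B$.
Its degree $n$ depends only on $g$, $i$ and $T$, as one sees by lifting a fiber to characteristic $0$.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
We show that $Y$ has the required property when $i$ is sufficiently large in terms of $g$ and $T$.
Let $C$ be a fiber of $\mathcal C$, defined over a field $k$.

Assume first that $k$ has characteristic $0$.
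We may replace $k$ by a finitely generated field of definition of $C$, and embed it in $\C$.
Choose $x_0\in C(\C)$, and put $D=\mathcal D_{x_0}$ and $A=J[m_0](\C)$.
The quotient $D'=D/A$ has genus $1+2^{2gi}(g-1)$, while the isomorphism type of $A$ does not depend on $i$.

Pull the family back along the covering $D\to C$, $u\mapsto x_0+mu$.
Translation by $u$ identifies its fiber over $u$ with the curve $D$ marked at the points $u+a$, for $a\in A\smallsetminus\{0\}$.
The resulting action of $\pi_1(D)$ on the fiber of $Y$ is therefore the one in Proposition~\ref{prop:push}.
Hence $n\to\infty$ as $i\to\infty$, and for large $i$ the geometric monodromy group of $Y\to C$ contains $A_n$.

Next let $K=k(C)$.
The generic fiber of $\mathcal D\to C$ has genus at least $3$.
Since $m$ is even, it carries a free action of $J[2]$, which is geometrically $(\Z/2)^{2g}$ with $2g\geq4$.
The group $G_K$ permutes the points of $\Sigma$ through automorphisms of $J[m_0]$, so it acts evenly by Lemma~\ref{lem:even}(2).
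By Proposition~\ref{prop:sign}, it acts evenly on the fiber of $Y$.
Since $G_K\to\pi_1(C)$ is surjective, the arithmetic monodromy group is contained in $A_n$.
Both monodromy groups are thus equal to $A_n$.

Assume now that $k$ has characteristic $p>0$, so that $p\nmid|T|$.
Let $R$ be a complete discrete valuation ring of characteristic $0$ with residue field $k$, and let $L$ be its fraction field.
Lift $C$ to a smooth projective curve $C_R$ over $R$ \cite[III, 7.4]{SGA1}.
Our construction gives a finite \'etale cover $Y_R\to C_R$ with special fiber $Y\to C$.

As $C_R$ is normal, $\pi_1(C_L)\to\pi_1(C_R)$ is surjective.
By the case of characteristic $0$, the image of $\pi_1(C_R)$ in $S_n$ is $A_n$, and so the image of $\pi_1(C)$ lies in $A_n$.
The specialization map $\pi_1(C_{\bar L})\to\pi_1(C_{\bar k})$ is compatible with the maps to $\pi_1(C_R)$ \cite[X, 2.3]{SGA1}.
Therefore the image of $\pi_1(C_{\bar k})$ contains that of $\pi_1(C_{\bar L})$, which is $A_n$.
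\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T=\Sz(8)$ if $k$ has characteristic $3$, take $T=\PSL_2(\F_7)$ if it has characteristic $5$, and take $T=\PSL_2(\F_5)$ otherwise.
Then $|T|$ is invertible in $k$.
Let $\widetilde C$ be the Galois closure of a cover $Y\to C$ given by Theorem~\ref{thm:family}.
Its group is $A_n$, and it is geometrically connected because the arithmetic and geometric monodromy groups agree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entin}]
For (1), apply Theorem~\ref{thm:main} to the curve with function field $F$, over the field of constants of $F$.

For (2), we follow Entin \cite{Entin}.
Entin and Tsang \cite[Corollary 1.2]{ET} proved that for every finite group $G$ and all sufficiently large $n$, there is a subgroup $H\leq A_n$ with $N_{A_n}(H)/H\cong G$.
Choose such an $n$ for which (1) provides an extension, and let $E$ be the fixed field of $H$ in it.
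Then $E/F$ is unramified, has the same field of constants, and satisfies $\Aut(E/F)=N_{A_n}(H)/H\cong G$.
\end{proof}

\end{document}
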